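# Wired Graph Grammars

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set of words is definable in Monadic Second Order Logic (MSO) exactly when a regular grammar generates it. For graphs, syntactic classes of hyperedge-replacement grammars that match definability in Counting MSO (CMSO) are known for tree-width at most two and, through the tree-verifiable grammars of Chimes, Iosif and Zuleger, for bounded embeddable tree-width. We remove both restrictions. We introduce *wired* grammars, defined by a condition that is checked rule by rule. For every $k\ge1$, a set of graphs is CMSO-definable and has tree-width at most $k$ if and only if it is generated by a wired grammar whose rules have at most $k+1$ vertices. Setting all repetition counts to one gives exactly the MSO-definable sets. The proof rests on a structural result: every graph has an elimination forest of optimal width whose edges can be routed in the graph with congestion polynomial in the tree-width. This also gives a new proof, with polynomial combinatorial bounds, of the theorem of Bojańczyk and Pilipczuk that recognizability equals definability for bounded tree-width.

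## 1 Introduction

Regular languages of words and trees can be specified by a logical formula or generated by a grammar of a simple shape. The logic provides Boolean closure and a decision procedure for inclusion, while the grammar tells how the members of the language are built. One would like to have both descriptions for graphs.

The natural class to describe consists of the sets of graphs that are generated by a hyperedge-replacement (HR) grammar and are also CMSO-definable. These are the CMSO-definable sets of bounded tree-width [14, 17]. Already for words, no algorithm can tell whether a context-free grammar generates a definable language [16]. The task is therefore to find a syntactic restriction on HR grammars that forces definability and loses no definable language.

Courcelle's *regular graph grammars* [13] alternate between parallel compositions and substitutions, and require the vertices of each substitution rule to be connected by terminal edges. They do not generate the set of cycles. Chimes, Iosif and Zuleger [10] introduced the more expressive *tree-verifiable grammars*. They proved that these generate exactly the CMSO-definable sets of bounded *embeddable* tree-width, a parameter that admits only decompositions following a spanning tree of the graph. This parameter is unbounded already on connected graphs of tree-width two (Section 5). Bozga, Iosif and Zuleger [7] gave complete grammars for tree-width two, and stated the case of tree-width $k\ge3$ as an open problem.

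*Our contributions.* We solve this problem for all $k$. We keep the three rule shapes of [10, 13] and change the connectivity condition. Each nonterminal declares a finite multiset of *wires*. A wire is a promise to connect two given sources, and it may be used at most once. A substitution rule must connect the elements that it creates, and fulfil the promises of its head, using its terminal edges and the wires of its nonterminals.

Our main result (Corollary 1) is that wired grammars with at most $k+1$ vertices per rule generate exactly the CMSO-definable sets of tree-width at most $k$. Thus the word "embeddable" disappears from the characterization of [10], and the width of the grammar is optimal. It suffices to have $O(k^{11})$ wires per nonterminal, whatever the language. We obtain the same characterization for MSO.

The main ingredient is a routing theorem for elimination forests of optimal width (Theorem 2). We also show that routings are unavoidable: elimination forests of bounded width that are definable by a fixed CMSO formula always have routings of bounded load (Theorem 3).

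*Related work.* For tree-width two, Doumane [15] describes the definable sets by regular expressions. The grammars of [7] come with complexity bounds for inclusion, sharpened in [8] for series-parallel graphs. Algebras for two subclasses of tree-width three are studied in [9]. Iosif and Zuleger [17] characterize the definable HR sets for all widths, in terms of recognizability and transductions rather than the form of the rules.

Bojańczyk and Pilipczuk [5] proved that recognizable sets of bounded tree-width are CMSO-definable, and later that decompositions of optimal width are definable [6]. We do not use these theorems, but we borrow three ideas from their proofs:

- encoding a decomposition by paths of low congestion [5];
- dividing the most frequent connection request between two paths [5];
- exchanging adjacent blocks of an elimination forest [6], an idea that goes back to typical sequences [3].

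Path systems of bounded congestion have also been used in local certification [1, 11].

The proof in [5] treats bounded path-width with Simon's factorization forests [18], and the version in [4, §6.3.1] yields doubly exponential width. We replace this step by a direct recursion of depth $O(k)$ (Lemma 3), and we never increase the width. We know of no earlier polynomial bound in Theorem 2. The way we pair nonterminals with congruence classes follows [10].

## 2 Preliminaries

We write $[1,n]=\{1,\dots,n\}$. Throughout, $k\ge1$, and the constants in $O(\cdot)$ are absolute.

*Graphs.* Fix a finite alphabet of edge labels with positive arities. A *graph of type $n$* has finitely many vertices and labelled edges, and a list of $n$ distinct vertices called *sources*. Each edge is attached to a sequence of vertices whose length is the arity of its label. Vertices that are not sources are *internal*. Isomorphic graphs are identified.

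The *elements* of $G$ are its vertices and edges. The *incidence graph* $I(G)$ is the simple bipartite graph on the elements that joins each edge to the vertices attached to it. Tree-width is defined as usual, with the vertices of each edge lying in a common bag.

*Graph Operations and Grammars.* Substituting a graph for an edge $e$ deletes $e$ and glues the $i$-th source to the $i$-th vertex of $e$. The *parallel composition* $G\parallel G'$ glues two graphs of the same type along their sources, and $G^q$ is the composition of $q$ copies of $G$. The empty composition consists of the sources alone.

A *grammar* has finitely many nonterminals $x$, with arities $\#x\ge0$, and finitely many rules. A rule rewrites its *head* into a parallel composition of nonterminals of the same arity, or into a graph $G[e_1(u_1),\dots,e_m(u_m)]$ whose type is the arity of the head. Here $e_i$ is a *nonterminal edge*, labelled by $u_i$ and attached to $\#u_i$ distinct vertices. The other edges of $G$ are *terminal*. Some nonterminals of arity $0$ are *axioms*, and $\mathcal L(\Gamma)$ is the set of graphs derivable from them.

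A grammar has *width at most $k$* if its nonterminals have arity at most $k+1$ and its right-hand sides have at most $k+1$ vertices. A derivation then gives a tree decomposition of width at most $k$.

*Monadic Second Order Logic with Counting.* MSO quantifies over elements and sets of elements. For each label $a$, it has a relation stating that $e$ is an $a$-labelled edge attached to $x_1,\dots,x_{\#a}$. CMSO adds tests on the cardinality of a set modulo a constant. Reachability along a definable relation is expressible in MSO.

We use the standard *composition property* [14, Chapter 5]. For every CMSO formula $\varphi(x,y,\bar X)$ and every $s$, there is a finite set of *logical types* with the following property. Suppose that $G$ is glued from $G_1$ and $G_2$ along at most $s$ vertices, $a$ is in $G_1$ and $b$ is in $G_2$. Then the truth of $\varphi(a,b,\bar X)$ in $G$ depends only on the logical types of $(G_1,a,\bar X\cap G_1)$ and $(G_2,b,\bar X\cap G_2)$.

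*Recognizable Sets of Graphs.* A *congruence* is a type-preserving equivalence on graphs that is compatible with the above operations. A set is *recognizable* if it is a union of classes of a congruence with finitely many classes of each type.

**Theorem 1** (Courcelle [12]; see [14, Chapter 5]). *Every CMSO-definable set is recognizable. The classes of a recognizing congruence up to any given type, and the operations on them, can be computed from the sentence. Moreover, for each $r$, agreement on the MSO sentences of quantifier rank at most $r$, with constants for the sources, is a congruence with finitely many classes of each type.*

## 3 Elimination Forests

In this section $H$ is a finite simple undirected graph, which will later be an incidence graph. Paths do not repeat nodes.

**Definition 1.** An *elimination forest* of $H$ is a rooted forest on the nodes of $H$ such that:

1. adjacent nodes of $H$ are comparable in the ancestor order;
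2. for each node $t$, the set $C_t$ of descendants of $t$, including $t$, is connected in $H$.

We write $p(t)$ for the parent of $t$, and $S_t$ for the set of nodes outside $C_t$ that have a neighbour in $C_t$. The forest is a *$k$-forest* if $|S_t|\le k$ whenever $t$ is not a leaf.

The set $S_t$ consists of proper ancestors of $t$. The sets $C_c$, for the children $c$ of $t$, are the components of $C_t\setminus\{t\}$, and $t\in S_c\subseteq S_t\cup\{t\}$. In a $k$-forest, therefore, $|S_t|\le k+1$ for all $t$. The following fact is standard.

**Lemma 1.** *If $G$ has tree-width at most $k$, then $I(G)$ has a $k$-forest in which all edges of $G$ are leaves.*

A node need not be adjacent to its parent in $H$, so we connect the two by a path.

**Definition 2.** A *route* for a non-root node $t$ is a path $P_t$ of $H$ from $t$ to $p(t)$ inside $C_t\cup\{p(t)\}$. A *routing* chooses a route for every non-root node. Its *load* is the maximum, over all nodes $u$, of the number of proper ancestors $t$ of $u$ such that $P_t$ meets $C_u$.

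Routes always exist, but a given forest may force a large load. We improve a forest by reordering its downward paths, which we call *chains*.

Let $\pi=t_1\dots t_m$ be a chain. Its *atoms* are the connected sets $D(t_i)=C_{t_i}\setminus C_{t_{i+1}}$, for $i<m$, and $D(t_m)=C_{t_m}$. For $i<j$, we draw an *arrow* $t_i\to t_j$ if an edge of $H$ joins $D(t_i)$ and $D(t_j)$. The end of such an edge in $D(t_i)$ is $t_i$ itself. Every $t_i$ with $i<m$ has an outgoing arrow.

A *rearrangement* of $\pi$ is an order of its nodes in which $t_1$ is first and all arrows point forward. Then $t_m$ is last. We relink the chain in this order, and each node keeps its children outside $\pi$. The result is again an elimination forest. Indeed, condition 1 holds because arrows point forward, and condition 2 holds because each node of $\pi$ has a directed path to $t_m$. The leaves, the atoms, the arrows and the sets $C_u$ for $u\notin\pi$ are unchanged. A rearrangement in a $k$-forest is *admissible* if the result is a $k$-forest.

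For a set $X$ of nodes, let $\mathrm{cr}(X)$ be the number of forest edges with exactly one end in $X$. Put $\beta=2(k+1)^2$. The next lemma is a variant of the block exchange of [6].

**Lemma 2.** *Let $t_1\dots t_m$ be a chain of a $k$-forest. Colour $t_1,\dots,t_{m-1}$ with two colours so that no arrow joins different colours, and call the maximal monochromatic intervals blocks. If there are more than $\beta$ blocks, then exchanging some two consecutive blocks, neither first nor last, is an admissible rearrangement.*

*This exchange does not increase $\mathrm{cr}(X)$ if some colour class is contained in $X$ or disjoint from $X$. It decreases $\mathrm{cr}(X)$ if $X$ contains one class and is disjoint from the other.*

We use exchanges twice. First, we route a single chain.

**Lemma 3.** *Every chain $\pi$ of a $k$-forest has an admissible rearrangement, and a choice of routes for its nodes other than the first, with the following property. For each $u\in\pi$, only $O(k^6)$ of the routes of the nodes above $u$ meet $C_u$.*

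Second, we control the places that a path cannot avoid. Fix a node $v$ and distinct $x,y\in S_v$. A *crossing* is an $x$–$y$ path whose interior is nonempty and contained in $C_v$. A node $t\in C_v$ is *essential* if every crossing meets $C_t$. The essential nodes form a subtree with root $v$.

**Lemma 4.** *In a $k$-forest, after admissible rearrangements inside $C_v$, the essential nodes can be partitioned into chains so that each downward path from $v$ meets at most $\beta+1$ of these chains.*

Together, these lemmas give the structural result on which the paper rests.

**Theorem 2.** *If $H$ has a $k$-forest, then it has a $k$-forest with the same leaves and a routing of load $O(k^{10})$.*

The load must grow at least linearly with $k$. Consider a $k$-forest of $K_{k,k+2}$, with sides $X$ and $Y$, where $|X|=k$. It starts with a chain that runs until one side is exhausted. The bound on $|S_t|$ forces this side to be $X$, and allows at most one node $y\in Y$ above the last node $x$ of $X$. At least $k-3$ proper ancestors of $x$ lie in $X$ and have their parent in $X$. Each of their routes contains $y$ or meets $C_x$, so the load is at least $(k-3)/2$.

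In Section 4, bounded load is what allows a formula to recover a derivation. Conversely, every definable forest has bounded load.

**Theorem 3.** *For every CMSO formula $\varphi(x,y,\bar X)$ and every $k$, there is a constant $M$ with the following property. Let $F$ be a $k$-forest of $I(G)$ in which the edges of $G$ are leaves. If $\varphi$ defines the relation $x=p(y)$ in $G$ for some value of $\bar X$, then $F$ itself has a routing of load at most $M$.*

## 4 Wired Graph Grammars

We now turn routings into a condition on rules. Suppose that each nonterminal $x$ is equipped with a finite multiset $\omega(x)$ of two-element subsets of $[1,\#x]$, called its *wires*.

Consider a right-hand side $G[e_1(u_1),\dots,e_m(u_m)]$. Its *own elements* are its internal vertices and its terminal edges. Its *network* is the multigraph whose nodes are the vertices and terminal edges of $G$, with two kinds of links:

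- an *incidence link* between each terminal edge and each vertex attached to it;
- for each $e_l$ and each wire $\{i,j\}$ of $u_l$, a *wire link* between the $i$-th and $j$-th vertices of $e_l$.

**Definition 3.** A grammar is *wired* if there are wires $\omega$ and a set $\mathcal W$ of nonterminals, containing no axiom, such that each rule has one of the following forms, with $w,w_i\in\mathcal W$ and $u,u_i\notin\mathcal W$.

**A.** $w\to G[e_1(u_1),\dots,e_m(u_m)]$, where $G$ has at least one own element, and each $e_i$ has positive arity and an internal first vertex. The network must contain the following subgraphs, no two of which share a wire link:

- a *trunk*, that is, a tree whose nodes are the own elements and, if $\#w\ge1$, the first source, which must have degree one;
- for each wire $\{i,j\}$ of $w$, a path from source $i$ to source $j$ whose inner nodes are own elements.

**B.** $u\to u\parallel w^q$, where $q\ge1$.

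**C.** $u\to w_1\parallel\dots\parallel w_m$, where $m\ge0$ and $\omega(u)$ is a sub-multiset of $\omega(w_1)+\dots+\omega(w_m)$.

The grammar is *aperiodic* if $q=1$ in all rules of form B.

The condition concerns one rule at a time. Given the wires, trunks and paths, it is checked in polynomial time.

For completeness we shall need only two kinds of A-rules. The first consists of a single terminal edge attached to all sources, and always satisfies the condition. The second has one internal vertex $z$ and no terminal edge. For this kind, the trunk and paths exist exactly when every source $i$ satisfies
$$\varepsilon_i+\sum_{j\ne i}\max(0,\,d_{ij}-c_{ij})\le c_{iz}.$$
Here $d_{ij}$ is the multiplicity of $\{i,j\}$ in $\omega(w)$, $c_{xy}$ is the number of wire links between $x$ and $y$, and $\varepsilon_i$ is $1$ for $i=1$ and $0$ otherwise.

**Example 1.** We write a right-hand side as a list of edges, with sources $1,2$ and internal vertices $z,z'$. Take $\mathcal W=\{w,w_0\}$ and the axiom $u_0$. Give $w$ and $u_1$ one wire each, and give $u_2$ two wires. The following grammar generates all orientations of series-parallel graphs:
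$$\begin{aligned}
w&\to a(1,2)\ \mid\ a(2,1)\ \mid\ a(1,z)\,u_1(z,2)\ \mid\ a(z,1)\,u_1(z,2)\ \mid\ u_2(z,1)\,u_1(z,2),\\
u_1&\to w\ \mid\ u_1\parallel w,\qquad u_2\to w\parallel w\ \mid\ u_2\parallel w,\qquad u_0\to w_0,\qquad w_0\to u_1(z,z').
\end{aligned}$$
In the last rule for $w$, one wire of $u_2$ is the trunk. The other one, followed by the wire of $u_1$, provides the wire of $w$.

**Example 2.** The rules $w\to a(1,z)\,u(z,z')\,b(z',2)$ and $u\to w$ are the recursion behind the non-definable set of paths $a^nb^n$. They cannot occur in a wired grammar. The first requires $|\omega(u)|\ge|\omega(w)|+1$, and the second requires $|\omega(w)|\ge|\omega(u)|$.

Our first result is that the condition is sound.

**Theorem 4.** *The language of a wired grammar is effectively CMSO-definable. If the grammar is aperiodic, its language is MSO-definable.*

Theorem 2 gives the converse, at the exact width.

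**Theorem 5.** *Let $\mathcal L$ be a recognizable set of graphs of type $0$. The graphs of tree-width at most $k$ in $\mathcal L$ form the language of a wired grammar of width at most $k$ with $O(k^{11})$ wires per nonterminal. If $\mathcal L$ is MSO-definable, the grammar can be chosen aperiodic.*

Theorems 1, 4 and 5 now yield our main result.

**Corollary 1.** *For every $k\ge1$ and every set $\mathcal L$ of graphs of type $0$, the following are equivalent:*

1. *$\mathcal L$ is CMSO-definable and has tree-width at most $k$.*
2. *$\mathcal L$ is recognizable and has tree-width at most $k$.*
3. *$\mathcal L$ is generated by a wired grammar of width at most $k$.*

*In item 3, $O(k^{11})$ wires per nonterminal suffice. Moreover, $\mathcal L$ is MSO-definable and has tree-width at most $k$ if and only if it is generated by an aperiodic wired grammar of width at most $k$.*

The implication from 2 to 1 is the theorem of [5]. The translations between 1 and 3 are effective. Hence wired grammars of width at most $k$ are effectively closed under union, intersection and difference. Since CMSO satisfiability over an HR language is decidable [12], so is the inclusion of an HR language in a wired one.

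## 5 Comparison with Regular and Tree-Verifiable Grammars

In a regular graph grammar of Courcelle [13], every substitution rule has a trunk made of incidence links alone. In a tree-verifiable grammar [10], a single terminal edge joins the root of a rule to the roots of its nonterminals. In both cases, consecutive steps of a derivation are close to each other in the derived graph. Wires allow them to be arbitrarily far apart, and limit only the sharing of the paths between them. This adds expressive power already for connected graphs of tree-width two.

**Proposition 1.** *Every tree-verifiable language is generated by a wired grammar. The set of connected graphs of tree-width at most two, over one binary label, is generated by a wired grammar of width two but is not tree-verifiable.*

## 6 Conclusions

Wired grammars of width at most $k$ describe exactly the CMSO-definable sets of graphs of tree-width at most $k$, and the aperiodic ones describe the MSO-definable sets. Two quantitative questions remain open. The best load in Theorem 2 lies between $\Omega(k)$ and $O(k^{10})$. We have also not determined the complexity of inclusion for a fixed width and number of wires. For the regular grammars of series-parallel graphs, this problem is EXPTIME-complete [8].

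## A Proofs

### Proof of Lemma 1

Root a tree decomposition of width at most $k$, and let $\mathrm{top}(v)$ be the highest bag containing the vertex $v$. List the vertices by nondecreasing depth of $\mathrm{top}(v)$, followed by the edges. Make the first element of each component of $I(G)$ a root, delete it, and recurse on the remaining components to obtain its children. This gives an elimination forest in which ancestors precede descendants.

If $t$ is an edge, then $C_t$ contains no vertex, so $C_t=\{t\}$.

Let $t$ be a vertex, so that $S_t$ consists of vertices. As $C_t$ is connected, the bags meeting it form a subtree, whose highest bag is $\mathrm{top}(t)$. Each $z\in S_t$ shares an edge, hence a bag, with a vertex of $C_t$. Since $\mathrm{top}(z)$ is no deeper than $\mathrm{top}(t)$, we get $z\in\mathrm{top}(t)$. Thus $|S_t\cup\{t\}|\le k+1$. ∎

### Proof of Lemma 2

Let $B_1,\dots,B_r$ be the blocks. For $1\le j<r$, let $s_j=|S_t|$, where $t$ is the first node of $B_{j+1}$. Then $1\le s_j\le k$. For $1<j<r$, put $\delta_j=s_j-s_{j-1}$.

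The set $S_{t_1}\cap S_t$ can only shrink as $t$ moves down the chain. Call $B_j$, with $1<j<r$, *quiet* if this set is the same at the first nodes of $B_j$ and $B_{j+1}$. At most $k$ of these blocks are not quiet.

Suppose that $B_j$ and $B_{j+1}$ are quiet, and let $t$ be the first node of $B_j$. Take prefixes $Y$ of $B_j$ and $Y'$ of $B_{j+1}$, and remove their atoms from $C_t$. The neighbours of the remaining set are of two kinds:

- the nodes of $S_{t_1}\cap S_t$, all of which are still neighbours, by quietness;
- the chain nodes that are above $t$ or removed, and have an arrow to a remaining node.

Whether a chain node is of the second kind depends only on the prefix of its own colour. So the number of neighbours has the form $s_{j-1}+g(Y)+g'(Y')$, where
$$g(\emptyset)=g'(\emptyset)=0,\qquad g(B_j)=\delta_j,\qquad g'(B_{j+1})=\delta_{j+1}.$$
Exchanging the two blocks therefore changes $|S_u|$ by $\delta_{j+1}$ for $u\in B_j$, by $-\delta_j$ for $u\in B_{j+1}$, and nowhere else. The exchange is admissible if $\delta_j\ge0\ge\delta_{j+1}$.

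Suppose that there is no such pair. Within a run of quiet blocks, $\delta_j\ge0$ then implies $\delta_{j+1}>0$. The run consists of at most $k-1$ blocks with negative $\delta$, at most one further block, and at most $k-1$ blocks with positive $\delta$. Hence $r\le2+k+(k+1)(2k-1)\le\beta$, a contradiction.

The exchange turns four blocks $A_1A_2A_3A_4$ into $A_1A_3A_2A_4$. Write $a_i$ and $a_i'$ for the first and last nodes of $A_i$. The forest edges $a_1'a_2,\ a_2'a_3,\ a_3'a_4$ are replaced by $a_1'a_3,\ a_3'a_2,\ a_2'a_4$.

Suppose that $A_2\cup A_4$ lies on one side of $X$, and let $\chi$ be the indicator function of the other side. The contribution of the three edges to $\mathrm{cr}(X)$ changes from $\chi(a_1')+\chi(a_3)+\chi(a_3')$ to $|\chi(a_1')-\chi(a_3)|+\chi(a_3')$, which is no larger. The case of $A_1\cup A_3$ is symmetric. If $X$ separates the colours, the contribution drops from $3$ to $1$. ∎

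### Proof of Lemma 3

For sets of nodes of $\pi$, connectivity refers to the arrows, with directions ignored. A set is connected exactly when the union of its atoms is connected in $H$.

*Step 1: windows.* We define a laminar family $\mathcal Q$ of connected sets, starting with the set of all nodes of $\pi$. Each $Q\in\mathcal Q$, taken in the original order, is cut into consecutive *windows* $W_1,\dots,W_r$.

The window $W_1$ consists of the first node of $Q$. Suppose that $i\ge2$ and that $R=Q\setminus(W_1\cup\dots\cup W_{i-1})$ is nonempty. The *entries* are the nodes of $R$ that receive an arrow from $Q\setminus R$. There is at least one, as $Q$ is connected. A prefix of $R$ is *closed* if one of its components contains all entries. Let $W_i$ be the shortest closed prefix, or $R$ if there is none.

Let $W_i^\circ$ be $W_i$ without its last node. For $i\ge2$, this set is not closed. The components of the sets $W_i^\circ$ are the *children* of $Q$. We add them to $\mathcal Q$ and treat them in the same way.

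Call an order of $\pi$ *conforming* if, for every $Q\in\mathcal Q$ and every $i$, the nodes of $W_i$ precede those of $W_{i+1}$, and the nodes of $W_i^\circ$ precede the remaining node of $W_i$. The original order is conforming.

**(a)** *Suppose that $z\notin Q$ lies between two nodes of $Q\in\mathcal Q$ in a conforming order. Then no arrow joins $z$ and $Q$, and conformity imposes no order between $z$ and a node of $Q$.*

Let $Q'$ be the smallest member containing $Q\cup\{z\}$. Then $Q$ lies in a component of some $W_i^\circ$ of $Q'$. By conformity $z\in W_i^\circ$, and by minimality $z$ lies in another component. This proves (a). In particular, an arrow leaving $Q$ ends after the last node of $Q$.

**(b)** *Each node belongs to at most $k+2$ members of $\mathcal Q$, and each $W_i^\circ$ has at most $k+1$ components.*

We use the original order. For a proper prefix $X$ of $\pi$, call a node of $X$ *live* if it has an arrow leaving $X$. Live nodes belong to $S_t$, where $t$ is the first node after $X$, so there are at most $k+1$ of them. For the prefix ending at the last node of $W_i^\circ$, the last node of each component of $W_i^\circ$ is live. This proves the second claim.

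Let $\mathrm{ply}(Q)$ be the largest number of live nodes in $Q$, over the prefixes that contain some but not all of $Q$. Put $\mathrm{ply}(Q)=0$ for singletons. For other members, $1\le\mathrm{ply}(Q)\le k+1$. It suffices to show that $\mathrm{ply}(Q')<\mathrm{ply}(Q)$ for each child $Q'\subseteq W_i^\circ$ of $Q$ with at least two nodes.

Let the prefix $X$ contain some but not all of $Q'$. Since $W_i^\circ$ is not closed, there is an arrow $z\to z'$ from an earlier window to an entry $z'\notin Q'$. Extend it to a directed path ending at the last node of $\pi$. Let $y$ be the last node of this path in $X$, so that $y$ is live.

If $y\ne z$, the part from $z'$ to $y$ stays in $Q$, because an arrow leaving $Q$ ends outside $X$. This part therefore lies in $W_i^\circ$, in the component of $z'$. Whether or not $y=z$, we get $y\in Q\setminus Q'$. This proves (b).

**(c)** *Any two nodes of $W_i\cup W_{i+1}$ are connected within $W_{i-1}\cup W_i\cup W_{i+1}\cup W_{i+2}$, where missing windows are empty.*

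For $1<j<r$, the window $W_j$ is closed. So one component $M_j$ of $W_j$ contains the heads of all arrows from the windows before $W_j$ to the rest of $Q$.

Join the two nodes by a path in $Q$. If $i+2<r$, each excursion of this path into $W_{i+2}\cup\dots\cup W_r$ starts and ends in $M_{i+2}$, and we replace it by a path in $M_{i+2}$. If $i-1>1$, each excursion into $W_1\cup\dots\cup W_{i-2}$ is preceded and followed by a node of $M_{i-1}$, and we bypass it in $M_{i-1}$. This proves (c).

*Step 2: the rearrangement.* Among the admissible conforming rearrangements, choose one that minimizes $\sum_{Q\in\mathcal Q}\mathrm{cr}(Q)$. From now on we use this order.

For $Q\in\mathcal Q$, take the subchain from the first to the last node of $Q$, and colour it by membership in $Q$. By (a), no arrow joins different colours, and exchanging two consecutive blocks preserves conformity. Each member of $\mathcal Q$ is contained in $Q$, contains $Q$, or is disjoint from $Q$. An exchange from Lemma 2 would thus decrease the sum. So there are at most $\beta$ blocks, and $Q$ is a union of at most $\beta+1$ intervals.

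*Step 3: counting steps.* A *step* is a pair $(a,b)$ of nodes of $\pi$ with $a=p(b)$. For $v$ above $u$ on $\pi$, let $[v,u)$ be the interval from $v$ to $p(u)$.

**(d)** *At most $f=O(k^5)$ steps join different components of $[v,u)$.*

Charge a step $(a,b)$ to $(Q,i)$, where $Q$ is the smallest member containing $a$ and $b$, and $a\in W_i$. By conformity, $b\in W_i\cup W_{i+1}$. Either $a$ is the last node of $W_i$, or the step leaves a component of $W_i^\circ$. By (b) and Step 2, each pair $(Q,i)$ is charged at most $1+(k+1)(\beta+1)=O(k^3)$ times.

If $a$ and $b$ lie in different components of $[v,u)$, the connection given by (c) uses an arrow that enters or leaves $[v,u)$. The tail of this arrow belongs to $S_v\cup S_u$. So one of the four windows in (c) meets $S_v\cup S_u$. By (b), this holds for at most $4(2k+2)(k+2)$ pairs $(Q,i)$. This proves (d).

*Step 4: the routes.* Only (d) is used here. For $u\in\pi$ strictly below $b$, say that the step $(a,b)$ is *blocked at $u$* if $a$ and $b$ lie in different components of $[a,u)$.

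Fix $u$, and grow the interval $[a,u)$ by moving $a$ upwards. A new component appears only when $a\in S_u$, hence at most $k+1$ times. So existing components are merged at most $k$ times. Divide the successive nodes $a$ into at most $k+1$ groups, starting a new group at each merge.

If $v$ is the highest node in the group of $a$, distinct components of $[a,u)$ remain distinct in $[v,u)$. By (d), at most $(k+1)f=O(k^6)$ steps are blocked at $u$.

Now consider a step $(a,b)$. If it is blocked at every node of $\pi$ below $b$, choose any route $P_b$. Otherwise, let $u$ be the highest node below $b$ at which it is not blocked, and choose a path $P_b$ from $b$ to $a$ in $C_a\setminus C_u$. This path stays in $C_b$ until it reaches $a$, so it is a route. In both cases, for every $u'\in\pi$ below $b$, the route $P_b$ meets $C_{u'}$ only if $(a,b)$ is blocked at $u'$. ∎

### Proof of Lemma 4

For an essential node $t$, let $X_t$ be the union of the components of $C_v\setminus C_t$ that have a neighbour equal to $x$. If $u\in C_t$ is also essential, then $X_t\subseteq X_u$.

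We claim that any two incomparable essential nodes can be named $t,t'$ so that
$$C_t\cup X_t\subseteq X_{t'}\qquad\text{and}\qquad C_{t'}\cap X_t=\emptyset.\tag{1}$$
Take a crossing, and name the nodes so that it meets $C_t$ first. Then $C_t\subseteq X_{t'}$. Suppose that also $C_{t'}\subseteq X_t$. Then $x$ reaches each of the two connected sets $C_t,C_{t'}$ while avoiding the other. The set that the crossing meets last also reaches $y$ while avoiding the other. This gives a crossing that misses one of the sets, a contradiction.

So the connected set $C_{t'}$ is disjoint from $X_t$, which implies $X_t\subseteq X_{t'}$. This proves (1). We write $t\prec t'$ in this case. By (1), this is equivalent to $C_t\subseteq X_{t'}$.

Let $Z$ be the tree of essential nodes. By (1), the sets $X_u$, for the leaves $u$ of $Z$, are linearly ordered by inclusion. Rearranging the chain from $v$ to such a leaf preserves the set of essential nodes, the leaves of $Z$, and their sets $C_u$ and $X_u$. Among the forests obtainable by admissible rearrangements of this kind, choose one that minimizes $\sum_u\mathrm{cr}(X_u)$.

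For a leaf $u$ of $Z$, colour the nodes of $[v,u)$ by membership in $X_u$. Their atoms are connected subsets of $C_v\setminus C_u$, so no arrow joins different colours. The set $X_{u'}$ of any other leaf contains $X_u$ or is contained in it. By Lemma 2 and minimality, there are at most $\beta$ blocks. The rest of the proof uses only this bound on the number of blocks.

Define the Strahler rank on $Z$. Leaves have rank $0$. Any other node has the maximum rank of its children, increased by one if this maximum is attained at least twice. Link each non-leaf to one child of maximum rank. This partitions $Z$ into chains, and the rank decreases whenever a downward path changes chains. It remains to show that the rank $h$ of $v$ is at most $\beta$.

A node of rank $j\ge1$ has a descendant $b_j$, possibly itself, with two children $c\prec c'$ of rank $j-1$. Starting from $v$, find $b_h,\dots,b_1$ in turn, continuing into $c'$ when $j$ is even and into $c$ when $j$ is odd. Finish at a leaf $u$ of $Z$.

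If $j$ is even, then $C_c\subseteq X_{c'}\subseteq X_u$. As $b_j$ has a neighbour in $C_c$, we get $b_j\in X_u$.

If $j$ is odd, then $C_u\subseteq C_c\subseteq X_{c'}$. So $u\prec c'$, and $C_{c'}$ is disjoint from $X_u$. As $b_j$ has a neighbour in $C_{c'}$, we get $b_j\notin X_u$.

Thus $[v,u)$ has at least $h$ blocks, and $h\le\beta$. ∎

### Proof of Theorem 2

Let $f'=O(k^6)$ be the bound of Lemma 3, and put
$$\ell=(\beta+1)(f'+2)=O(k^8),\qquad n_0=(2k^2+1)\ell=O(k^{10}).$$
We prove the following claim by induction on $|C_v|$. The theorem follows by applying it to each root, with $n=0$.

**Claim.** *Let $v$ be a node of a $k$-forest, and let $\{x_j,y_j\}$, for $j\in[1,n]$, be two-element subsets of $S_v$, where $n\le n_0$ and repetitions are allowed. After admissible rearrangements inside $C_v$, there are $x_j$–$y_j$ paths $R_j$ with nonempty interior in $C_v$, and routes $P_t$ for the non-root nodes $t\in C_v$, with the following property. For each $u\in C_v$, the set $C_u$ is met by at most $n_0+\ell$ paths among the $R_j$ and the $P_t$ with $t\in C_v$ a proper ancestor of $u$.*

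*The upper part.* If $n=0$, let $Z=\{v\}$, viewed as one chain. Otherwise, let $\{x,y\}$ be a most frequent pair. Since $\binom{k+1}{2}\le k^2$, it occurs $\mu\ge n/k^2$ times. Apply Lemma 4, and let $Z$ be the set of essential nodes, with its partition into chains.

Let $\partial Z$ be the set of nodes outside $Z$ whose parent is in $Z$. The sets $C_b$, for $b\in\partial Z$, partition $C_v\setminus Z$.

Apply Lemma 3 to each chain of the partition. Choose any route for the first node of each chain, unless that node is a root. Rearranging one chain does not affect the atoms of the others, the way the chains hang from each other, or the sets $C_b$.

Let $u\in Z\cup\partial Z$. At most $\beta+1$ chains contain an ancestor of $u$. In such a chain, let $u'$ be the lowest node with $u\in C_{u'}$. A route that meets $C_u$ also meets $C_{u'}$. Counting $u'$ and the first node of the chain separately, Lemma 3 shows that at most $f'+2$ proper ancestors of $u$ in this chain have routes meeting $C_u$. So at most $\ell$ routes of proper ancestors in $Z$ meet $C_u$.

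*Dividing the most frequent pair.* Suppose that $n>0$. We show that there are two crossings, possibly equal, such that no set $C_b$ with $b\in\partial Z$ meets both.

In the subgraph induced by $C_v\cup\{x,y\}$, delete the edge $xy$ if present, contract each $C_b$, and replace each node of $Z$ by two twins. Since no $b\in\partial Z$ is essential, no single node separates $x$ from $y$. Menger's theorem gives two internally disjoint $x$–$y$ paths, and these yield the two crossings.

Use one crossing for $\lfloor\mu/2\rfloor$ occurrences of $\{x,y\}$, and the other for the remaining occurrences. Choose the other paths $R_j$ arbitrarily. Each $C_b$ is now met by at most $n-\lfloor\mu/2\rfloor+\ell$ of the chosen paths and routes, where $\mu=0$ if $n=0$.

This number is at most $n_0$. That is clear if $n\le n_0-\ell$. Otherwise $n>2k^2\ell$, so $\lfloor\mu/2\rfloor\ge\ell$.

*The lower parts.* Whenever a chosen path meets some $C_b$, replace the part between its first and last nodes in $C_b$ by a path inside $C_b$. This makes no path meet a new set $C_u$ with $u\in Z\cup\partial Z$.

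Each path now visits each $C_b$ at most once, entering and leaving through two distinct nodes of $S_b$. This gives at most $n_0$ pairs for $b$. Apply the induction hypothesis to $b$, and replace the visits by the paths that it provides.

For $u\in C_b$, the required bound is the inductive one. For $u\in Z$, the replacements do not change which paths meet $C_u$, and the count is at most $n+\ell$. ∎

### Proof of Theorem 3

Let $v$ be a proper ancestor of $u$. Each component $R$ of $C_v\setminus C_u$ meets $S_u$, so there are at most $k+1$ components.

The set $S=S_v\cup S_u$ consists of at most $2k+2$ vertices of $G$. It separates $R\setminus S$ from all elements outside $R\cup S$. Thus $G$ is glued along $S$ from a graph $G_1$ with elements $R\cup S$ and a graph $G_2$ with the remaining elements and $S$. Let $\tau$ be the number of logical types in the composition property for $\varphi$ and $2k+2$.

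Consider two steps $(a,b)$ and $(a',b')$ of $[v,u)$ with $a,a'\in R$ and $b,b'\notin R$. If $a$ and $a'$ have the same logical type in $G_1$, then $\varphi(a,b,\bar X)$ implies $\varphi(a',b,\bar X)$, so $a'=p(b)=a$. Hence at most $f=(k+1)\tau$ steps join different components of $C_v\setminus C_u$.

So every chain of $F$ already satisfies (d) with this $f$, and Step 4 of the proof of Lemma 3 gives the bound $(k+1)f$. Likewise, each colouring in the proof of Lemma 4 already has at most $f+1$ blocks. The proof of Theorem 2 therefore applies without any rearrangement, with $f'=(k+1)f$ and with $f+1$ in place of $\beta$. ∎

### Proof of Theorem 4

*Parse forests.* For $u\notin\mathcal W$, let $\mathrm{Par}(u)$ be the set of multisets over $\mathcal W$ obtained from $u$ by B-rules followed by one C-rule. Once the C-rule is fixed, the multiplicities of the different $w\in\mathcal W$ are constrained independently. Each lies in a set $d+q_1\mathbb N+\dots+q_s\mathbb N$, where the $q_i$ are the exponents of the B-rules for $u$ and $w$.

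Such a set is ultimately periodic, so CMSO can test whether a cardinality belongs to it. If all $q_i$ equal $1$, the set is $\{d\}$ or $d+\mathbb N$, and MSO suffices.

Derivations correspond to *parse forests*, whose nodes are labelled by A-rules. Each non-root node occupies a *slot*, that is, a nonterminal edge of its parent's rule. The heads of the children in a slot labelled $u$ form a multiset in $\mathrm{Par}(u)$. The heads of the roots form a multiset in $\mathrm{Par}(u)$ for some axiom $u$.

Each element of the derived graph $G$ is an own element of exactly one node, its *owner*. The $j$-th source of a node is the $j$-th vertex of its slot. Following these identifications upwards leads to the owner of that vertex. In particular, the first source of a non-root node is owned by its parent.

*Expanding the trunks.* Fix a parse forest of $G$, and let $\kappa$ bound the number of wires per nonterminal. In each slot, condition C assigns to the wire links distinct wires of the children, with the same ends.

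Starting from the trunk of a node $t$, replace each wire link by the path for the assigned wire in the child's network, and repeat. We obtain a connected subgraph of $I(G)$.

If $t$ is not a root, its first source has degree one in this subgraph. We call the incidence at this source the *exit* of $t$, and we delete the source. In all cases we are left with a connected subgraph $K_t$. It contains the own elements of $t$, and all its elements are owned by descendants of $t$, including $t$.

Each wire of a node is used in the expansion of at most one trunk. This follows by induction from the roots, because no two subgraphs in condition A share a wire link.

Let $t'$ be a proper ancestor of $t$. If $K_{t'}$ meets $K_t$, its expansion uses a wire of $t$. So there are at most $\kappa$ such ancestors. For incomparable nodes, the subgraphs are disjoint. We can therefore colour the nodes from the top down with $\kappa+1$ colours, so that nodes of the same colour have disjoint subgraphs $K_t$.

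*The sentence.* Using existentially quantified sets, the sentence guesses:

- for each element, its name as an own element of an A-rule, and the slot and colour of its owner;
- for each colour, the incidences in the subgraphs $K_t$ of that colour, and the exits of the nodes of that colour.

A set of incidences is encoded by one set of edges for each attachment position.

For the intended guess, two elements have the same owner exactly when they have the same colour and are connected by the guessed incidences of that colour. The exit of their owner is the unique exit of that colour whose edge lies in this connected component. The vertex of the exit is owned by the parent. So the relations "same owner" and "owned by the parent" are given by MSO formulas.

For an arbitrary guess, the sentence checks the following properties of the relations defined by these formulas.

1. "Same owner" is an equivalence. Each class consists of exactly one copy of each own element of one A-rule, with matching sorts and edge labels, and its members carry the same slot.
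2. The parent relation makes the classes a forest, whose roots are the classes with heads of arity $0$. Each slot exists in the parent's rule, and all the conditions on $\mathrm{Par}$ hold.
3. For each edge $e$ and position $j$, the $j$-th vertex of $e$ in $G$ is the one found by following source identifications upwards from the $j$-th vertex of $e$ in its rule.

In condition 2, classes are counted through one designated own element per rule. Condition 3 is a reachability property on pairs consisting of a class and a vertex of its rule. The second coordinate ranges over a finite set, so this is expressible in MSO.

If $G\in\mathcal L(\Gamma)$, the intended guess passes the checks. Conversely, any guess that passes them describes a parse forest whose derived graph is isomorphic to $G$. Counting is used only for $\mathrm{Par}$, so the sentence is in MSO when $\Gamma$ is aperiodic. ∎

### Proof of Theorem 5

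Fix a congruence recognizing $\mathcal L$, and write $[G]$ for the class of $G$. The classes of each type form a finite commutative monoid under $\parallel$. So there are $d,q\ge1$ such that $a^{d+q}=a^d$ for all classes $a$ of type at most $k+1$. Let $\nu$ be the number of these classes.

If $\mathcal L$ is MSO-definable, we use the congruence given by the quantifier rank in Theorem 1, and we may take $q=1$. Indeed, for a fixed graph $G$, an MSO sentence about $G^n$ translates into an MSO sentence about an $n$-element set without relations. The truth of such a sentence is eventually independent of $n$. (See also [7].)

Let $\Lambda=O(k^{10})$ be the load bound of Theorem 2, and put $\kappa=k(\Lambda+1)$.

*The grammar.* For each class $a$ of type $n\le k+1$, and each multiset $\omega$ of at most $\kappa$ two-element subsets of $[1,n]$, take two nonterminals $w_{a,\omega}\in\mathcal W$ and $u_{a,\omega}\notin\mathcal W$. Both have arity $n$, wires $\omega$ and *class* $a$. The axioms are the $u_{a,\emptyset}$ with $a\subseteq\mathcal L$.

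Call a rule *consistent* if evaluating its right-hand side on the classes of its nonterminals gives the class of its head. We take all consistent rules that satisfy Definition 3 and are of one of these kinds:

- A-rules with at most $k+1$ vertices, one own element and at most $2^k$ nonterminal edges;
- B-rules with exponent $q$;
- C-rules with at most $\kappa+\nu(d+q)$ factors.

This is a finite wired grammar of width at most $k$, and it is aperiodic if $q=1$. By induction on derivations, each nonterminal derives only graphs of its class. So every generated graph belongs to $\mathcal L$ and has tree-width at most $k$.

*Parallel compositions.* We use the following fact.

$(\ast)$ *Let $G_1,\dots,G_m$ have the same type, and suppose that $G_i$ is derivable from $w_{[G_i],\omega_i}$. If $\omega=\sum_i\omega_i$ has size at most $\kappa$, then $G'=G_1\parallel\dots\parallel G_m$ is derivable from $u_{[G'],\omega}$.*

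At most $\kappa$ factors have wires. For each class $a$, set aside groups of $q$ wire-free factors of class $a$, as long as at least $d$ such factors remain. The remaining factors still compose to the class $[G']$, and they give a C-rule of the grammar. If a group of class $a$ was set aside, then $[G']\parallel a^q=[G']$. So this group is supplied by a B-rule. This proves $(\ast)$.

*Deriving a graph.* Let $G\in\mathcal L$ have tree-width at most $k$. By Lemma 1 and Theorem 2, $I(G)$ has a $k$-forest in which all edges of $G$ are leaves, with a routing of load at most $\Lambda$. Every set $S_t$ then consists of vertices of $G$.

Fix a linear order on the vertices. Let $G_t$ be the subgraph of $G$ with elements $C_t\cup S_t$. Its sources are the vertices of $S_t$, with $p(t)$ first and the others in the fixed order.

A *segment through $t$* is a subpath of the route of a proper ancestor of $t$, with nonempty interior in $C_t$ and both ends in $S_t$. Segments of different routes are counted separately. Let $\omega_t$ be the multiset of their pairs of ends, viewed as pairs of source indices.

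Since $|S_t|\le k+1$, each route has at most $k$ segments through $t$. So $|\omega_t|\le k\Lambda$. Similarly, if $t$ is not a leaf, the segments through its children come from at most $\Lambda+1$ routes and have their ends in $S_t\cup\{t\}$. There are at most $\kappa$ of them in total.

We show by induction from the leaves that $G_t$ is derivable from $w_{[G_t],\omega_t}$. If $t$ is an edge, then $G_t$ is a single terminal edge attached to all sources, which is the right-hand side of an A-rule.

Let $t$ be a vertex. Group its children $c$ by the set $A=S_c$. Since $t\in A\subseteq S_t\cup\{t\}$, there are at most $2^k$ groups. By $(\ast)$, the parallel composition of the graphs $G_c$ in a group is derivable from a nonterminal $u_A$, whose wires are the segments through these children.

Take the consistent rule with head $w_{[G_t],\omega_t}$, sources $S_t$, internal vertex $t$, and one edge labelled $u_A$ for each group. This edge is attached to $A$, with $t$ first and the other vertices in the fixed order. The rule has at most $k+1$ vertices and yields $G_t$. It remains to check condition A.

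If $t$ is a root, the trunk is $t$ alone. Otherwise, $t$ and $p(t)$ are both vertices, so they are not adjacent in $I(G)$. The route $P_t$ is then a segment through one child of $t$, and its wire link is the trunk.

A segment through $t$ that avoids the node $t$ is a segment through a child. One that contains $t$ splits there into two segments through children. This gives the path for each wire in $\omega_t$. No segment through a child is used twice, so condition A holds.

Finally, $G$ is the parallel composition of the graphs $G_t$ over the roots $t$. By $(\ast)$, it is derivable from the axiom $u_{[G],\emptyset}$. ∎

### Proof of Proposition 1

By [10], every tree-verifiable language is CMSO-definable and has bounded embeddable tree-width, hence bounded tree-width. Corollary 1 gives the first claim. Connectivity is MSO-definable, so Theorem 5 gives a grammar of width two for the connected graphs of tree-width at most two.

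Blanco et al. [2] prove that, for every $n$, some connected simple graph of tree-width two has no tree decomposition of width at most $n$ whose tree is a minor of the graph. Orient such a graph arbitrarily, and consider an embeddable decomposition of width $m$, in the sense of [10].

The nodes of this decomposition are the vertices and edges of the graph, alternating along incidences, and its root is a vertex. Each vertex lies in its own bag, and the bag of an edge contains both its ends. An edge node has at most one child.

If an edge node is a leaf, both ends of the edge also lie in the bag of its parent, so we may delete it. We merge every other edge node with its child. The result is a tree decomposition of width at most $2m+1$ whose tree is a spanning tree of the graph. Hence $2m+1>n$.

The embeddable tree-width is therefore unbounded on the connected graphs of tree-width at most two, and this set is not tree-verifiable. ∎
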